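\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{main}{Theorem}
\renewcommand{\themain}{\Alph{main}}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\R}{\mathbb{R}}

\title{Bruhat intervals with many peaks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $f^w_i$ count the elements of length $i$ below $w$ in the Bruhat order of a
Coxeter group. Bj\"orner and Ekedahl proved, for crystallographic groups, that
these numbers increase for $i\le \ell(w)/2$. We show that they need not be
unimodal. In simply laced groups they can have any number of peaks, separated by
arbitrarily deep valleys, inside any prescribed proportional part of the range
$\ell(w)/2<i<\ell(w)$.

The same happens, in any part of the range of ranks, for intervals $[u,v]$ in
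symmetric groups. This disproves Brenti's conjecture that Bruhat intervals in
Weyl groups are rank log-concave. We also answer a question of Bj\"orner and
Ekedahl in the negative: there is no $\alpha<1$ such that $f^w_i$ decreases for
$i\ge\alpha\ell(w)$ for all permutations $w$.
\end{abstract}

\section{Introduction}

Throughout, $(W,S)$ is a Coxeter system of finite rank, with length function
$\ell$ and Bruhat order $\le$. Our reference for these notions is \cite{BB}. For
$u\le v$ put
\[
F_{u,v}(q)=\sum_i f^{u,v}_i q^i:=\sum_{u\le x\le v}q^{\ell(x)-\ell(u)} .
\]
For a \emph{lower} interval $[e,w]$ we write $F_w$ and $f^w_i$. If $W$ is
crystallographic, then $f^w_i$ is the $2i$-th Betti number of a Schubert variety
in the full flag variety of a Kac--Moody group. The main theorem of Bj\"orner and
Ekedahl \cite[Thm.~A]{BE} states that in this case
\begin{equation}\label{eq:BE}
f^w_i\le f^w_j\qquad\text{whenever } 0\le i<j\le \ell(w)-i ,
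\end{equation}
and that the same is true in parabolic quotients. Patimo \cite{Pa} has extended
\eqref{eq:BE} to arbitrary Coxeter groups, using the Hodge theory of Elias and
Williamson \cite{EW}.

By \eqref{eq:BE}, the sequence $f^w$ increases up to its middle. One would like to
complete this to the statement that $f^w$ is unimodal. In parabolic quotients
that is false: one of Stanton's examples \cite{St} contains the consecutive terms
$31,30,31$. For intervals in $W$ itself the question has, to our knowledge, been
open. Burrull, Gui and Hu \cite{BGH} list unimodality in the upper half as an open
problem, and prove an asymptotic form of log-concavity for certain quotients of
affine Weyl groups. Our main result is that unimodality fails, and that it fails
in every part of the range left free by \eqref{eq:BE}.

Let $h\ge2$, $K>1$ and $0\le\alpha<\beta\le1$. We say that a sequence
$f_0,\dots,f_d$ has \emph{$h$ peaks of contrast $K$ in $(\alpha,\beta)$} if there
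are indices
\[
\alpha d<i_1<j_1<i_2<\dots<j_{h-1}<i_h<\beta d
\]
such that $f_{i_s}>Kf_{j_t}$ for all $s$ and $t$. Such a sequence is not unimodal.

\begin{main}\label{thmA}
Let $h\ge2$, $K>1$ and $1/2\le\alpha<\beta\le1$. There are a simply laced Coxeter
group $W$ and an element $w\in W$ such that $f^w$ has $h$ peaks of contrast $K$ in
$(\alpha,\beta)$. For $\alpha=1/2$ there is also such an element in a right-angled
Coxeter group.
\end{main}

These groups are crystallographic, so the examples lie within the setting of
\cite{BE}. The bound $1/2$ cannot be lowered, because of \eqref{eq:BE}. Thus
$[0,1/2]$ is the exact proportional range on which the Betti numbers of these
Schubert varieties are always unimodal.

The groups in Theorem~\ref{thmA} are infinite. For finite Weyl groups, Brenti
\cite[Conj.~2.11]{Br} conjectured that $f^{u,v}$ is log-concave for all $u\le v$;
see also \cite[\S1.1]{BGH}. (The conjecture of Brenti disproved by Gaetz \cite{Ga}
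is a different one, on $\widetilde R$-polynomials.) Even the weaker property of
unimodality fails, already in type $A$.

\begin{main}\label{thmB}
Let $h\ge2$, $K>1$ and $0\le\alpha<\beta\le1$. There are $n$ and $u<v$ in the
symmetric group $S_n$ such that $f^{u,v}$ has $h$ peaks of contrast $K$ in
$(\alpha,\beta)$.
\end{main}

For finite groups, \cite[Thm.~E]{BE} shows that the last $k+1$ terms of $f^w$
decrease once $\ell(w)$ is large in terms of $k$. After its proof the authors ask
whether there is an $\alpha<1$ such that
$f^w_{\lfloor\alpha\ell(w)\rfloor}\ge\dots\ge f^w_{\ell(w)}$ for all $w$. The next
result shows that there is none. It is also what allows us to move the peaks in
Theorems~\ref{thmA} and~\ref{thmB}.

\begin{main}\label{thmC}
For all $0<\alpha<1$ and $\delta>0$ there are $n$ and $z\in S_n$ such that
\[
\sum_{i\le\alpha\ell(z)}f^z_i<\delta\max_i f^z_i .
\]
\end{main}

The examples are explicit, though large, and we have not tried to minimize them.
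They do not settle unimodality for \emph{lower} intervals in \emph{finite} Weyl
groups.

Theorems~\ref{thmA} and~\ref{thmB} both come from an interval with two families of
elements of comparable size, whose mean lengths are far apart relative to their
standard deviations. For Theorem~\ref{thmA} the families are independent sets in a
graph. The graph is a sparse variant of the joins by which Alavi, Malde, Schwenk
and Erd\H{o}s \cite{AMSE} produced non-unimodal independence polynomials. For
Theorem~\ref{thmB} they are faces of a cone, and we rely on the work of Tsukerman
and Williams \cite{TW} and Lee, Masuda and Park \cite{LMP} on Bruhat interval
polytopes. The closest analogue of our results is the theorem of Divoux, Larson,
Lowen and Wang \cite{DLLW} that the flat counts of a matroid, which also satisfy
\eqref{eq:BE}, can have many peaks. Their examples are built by other means,
although direct sums play a role there similar to that of products here.

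Section~\ref{sec:split} explains how two such families give rise to many peaks.
Sections~\ref{sec:bip} and~\ref{sec:cones} determine the rank numbers of the
intervals we need. Theorems~\ref{thmC}, \ref{thmA} and~\ref{thmB} are then proved,
in this order, in Sections~\ref{sec:C}--\ref{sec:B}.

\section{Split polynomials}\label{sec:split}

Polynomials in this section are nonzero and have nonnegative coefficients, and
$G\le F$ is meant coefficientwise. The coefficients of $F/F(1)$ form a probability
distribution on the exponents. We denote its mean by $\mu(F)$ and its variance by
$\sigma^2(F)$. Both are additive under multiplication of polynomials.

Call a sequence of polynomials $(F_m)$ \emph{split} if there are $\varepsilon>0$
and, for all large $m$, polynomials $F_m',F_m''\le F_m$ such that, with
$\Delta_m:=\mu(F''_m)-\mu(F'_m)$,
\begin{itemize}
\item[(a)] $F_m'(1)\ge\varepsilon F_m(1)$ and $F_m''(1)\ge\varepsilon F_m(1)$;
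\item[(b)] $\Delta_m\to\infty$, and $\deg F_m$, $\sigma^2(F'_m)$ and
$\sigma^2(F''_m)$ are all $o(\Delta_m^2)$.
\end{itemize}

\begin{lemma}\label{lem:peaks}
Let $(F_m)$ be split, let $H_m$ be polynomials with $\sigma^2(H_m)=o(\Delta_m^2)$,
and fix $h\ge2$ and $K>1$. Write $F_m^{h-1}H_m=\sum g_iq^i$. For large $m$ there
are indices $i_1<j_1<\dots<j_{h-1}<i_h$ such that $g_{i_s}>Kg_{j_t}$ for all $s,t$,
and
\[
i_s=(h-1)\mu(F'_m)+(s-1)\Delta_m+\mu(H_m)+o(\Delta_m).
\]
\end{lemma}

\begin{proof}
We suppress $m$. Put $G=F^{h-1}H$ and $G_s=(F')^{h-s}(F'')^{s-1}H$ for
$1\le s\le h$. Then $G_s\le G$, $G_s(1)\ge\varepsilon^{h-1}G(1)$ and
$\mu(G_s)=(h-1)\mu(F')+(s-1)\Delta+\mu(H)$. Choose $\sigma\ge1$ with
$\sigma=o(\Delta)$ and $\sigma^2(G_s)\le\sigma^2$ for all $s$.

By Chebyshev's inequality, at least $3/4$ of the mass of $G_s$ lies on the
integers within distance $2\sigma$ of $\mu(G_s)$. There are at most $5\sigma$ of
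these, so one of them, $i_s$, satisfies
$g_{i_s}\ge\varepsilon^{h-1}G(1)/(7\sigma)$. For large $m$ there are at least
$\Delta/2$ integers strictly between $i_t$ and $i_{t+1}$, so one of them, $j_t$,
satisfies $g_{j_t}\le 2G(1)/\Delta$. The ratio of the two bounds is
$\varepsilon^{h-1}\Delta/(14\sigma)$, which tends to infinity.
\end{proof}

\begin{corollary}\label{cor:peaks}
Let $(F_m)$ be split, and let $H$ be a nonconstant polynomial with
$\alpha<\mu(H)/\deg H<\beta$. Given $h$ and $K$, there are $m$ and $N$ such that
the coefficients of $F_m^{h-1}H^N$ have $h$ peaks of contrast $K$ in
$(\alpha,\beta)$.
\end{corollary}

\begin{proof}
Let $d_m=\deg F_m$ and $N=\lceil\Delta_m\sqrt{d_m}\,\rceil$. Then $d_m=o(N)$ and
$N=o(\Delta_m^2)$, so Lemma~\ref{lem:peaks} applies to $H_m=H^N$. Since
$\mu(F'_m)$ and $\Delta_m$ are at most $d_m$, the indices it provides are
$N\mu(H)+o(N)$. The degree of $F_m^{h-1}H^N$ is $N\deg H+o(N)$.
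\end{proof}

We apply this through the identity $F_{(u,u'),(v,v')}=F_{u,v}F_{u',v'}$ for
intervals in a product $W\times W'$. Products of simply laced groups are simply
laced, and likewise for right-angled groups. Moreover, $S_n\times S_{n'}$ is a
standard parabolic subgroup of $S_{n+n'}$, so its intervals are intervals of
$S_{n+n'}$.

\section{Bipartite Coxeter graphs}\label{sec:bip}

Suppose that $S=C\sqcup T$, where the elements of $C$ commute with each other and
so do the elements of $T$. For a subset $U$ of $C$ or of $T$, let $\pi_U$ be the
product of its elements. For $A\subseteq T$, let $N(A)$ be the set of $c\in C$ that
fail to commute with some element of $A$.

\begin{proposition}\label{prop:ctc}
Assume that $N(T)=C$, and let $w=\pi_C\pi_T\pi_C$. Then $\ell(w)=2|C|+|T|$ and
\[
F_w(q)=(1+q)^{|C|}\sum_{A\subseteq T}q^{|A|}(1+q)^{|N(A)|}.
\]
\end{proposition}

\begin{proof}
We use the geometric representation, with simple roots $\rho_s$ and
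$s(\rho_r)=\rho_r+2\cos(\pi/m(r,s))\rho_s$ for $r\ne s$. A word $s_1\cdots s_p$ is
reduced if and only if all the roots $s_1\cdots s_{i-1}(\rho_{s_i})$ are positive.
In that case the set of these roots depends only on the product of the word
\cite[Ch.~4]{BB}.

Let $U\subseteq C$, $A\subseteq T$ and $V\subseteq N(A)$. The roots of the word
$\pi_U\pi_A\pi_V$ are
\[
\rho_c\quad(c\in U),\qquad \pi_U(\rho_t)\quad(t\in A),\qquad
\pi_U\pi_A(\rho_c)\quad(c\in V).
\]
The element $\pi_U$ does not change the coefficient of any $\rho_t$ with $t\in T$.
Hence each root of the second or third kind has a positive coefficient at some
such $\rho_t$; for the third kind this uses $V\subseteq N(A)$. All the roots are
therefore positive, and the word is reduced. In particular $\pi_C\pi_T\pi_C$ is
reduced.

The element $\pi_U\pi_A\pi_V$ determines $U$, since the $\rho_c$ with $c\in U$ are
exactly those of its roots that involve no $\rho_t$. It determines $A$, the set of
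letters from $T$ in its reduced words. Hence it also determines $V$.

By the subword property, $[e,w]$ consists of the products $\pi_U\pi_A\pi_V$ with
arbitrary $U,V\subseteq C$ and $A\subseteq T$. A letter of $V\setminus N(A)$ can be
moved to the left past $\pi_A$ and absorbed into $\pi_U$. So every element of
$[e,w]$ has exactly one expression with $V\subseteq N(A)$, and its length is
$|U|+|A|+|V|$.
\end{proof}

Note that $F_w$ does not depend on the labels $3,4,\dots,\infty$ carried by the
edges of the Coxeter graph.

\section{The faces of an edge cone}\label{sec:cones}

Let $\Gamma$ be a bipartite graph whose vertices are of two types, $a$ and $b$. A
real function $\varphi$ on the vertices is \emph{monotone} if
$\varphi(a)\le\varphi(b)$ for every edge $ab$. Its \emph{tight set} is the set of
edges on which equality holds. The tight sets correspond bijectively to the faces
of the \emph{edge cone}, which is spanned by the vectors $\mathbf e_a-\mathbf e_b$
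for the edges $ab$. The face belonging to $\tau$ has dimension
$\rk\tau=\sum_U(|U|-1)$, where $U$ runs over the vertex sets of the connected
components of $\tau$. Put
\[
Z_\Gamma(q)=\sum_{\tau\text{ tight}}q^{\rk\tau}.
\]

For $u\le v$ in $S_n$, let $Q_{u,v}\subset\R^n$ be the convex hull of the points
$(z(1),\dots,z(n))$ with $z\in[u,v]$. All these points are vertices. We use two
known results.
\begin{itemize}
\item Every nonempty face of $Q_{u,v}$ equals $Q_{x,y}$ for some
$u\le x\le y\le v$ \cite[Thm.~4.1]{TW}.
\item If $\dim Q_{u,v}=\ell(v)-\ell(u)$, then every such $Q_{x,y}$ is a face
\cite[Thm.~5.1]{LMP}.
\end{itemize}
Under the latter hypothesis, $y\mapsto Q_{u,y}$ is thus an isomorphism from $[u,v]$
to the poset of faces containing the vertex $u$. It follows that $[u,v]$ is the face
lattice of the cone spanned by the vectors $y-u$, where $y$ runs over the atoms of
$[u,v]$.

\begin{proposition}\label{prop:skew}
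Let $1=L_1\le\dots\le L_p$ and $1\le R_1\le\dots\le R_p=r$ be integers with
$L_i\le R_{i-1}$ for $2\le i\le p$. Let $\Gamma$ have vertices
$a_1,\dots,a_p,b_1,\dots,b_r$ and edges $a_ib_j$ for $L_i\le j\le R_i$. Then there
are $u<v$ in $S_{p+r}$ with $F_{u,v}=Z_\Gamma$.
\end{proposition}

\begin{proof}
Put $n=p+r$. The hypotheses imply that $\Gamma$ is connected. Since the $L_i$ and
$R_i$ increase weakly, we can divide $\{1,\dots,n\}$ into \emph{positions}
$x_1<\dots<x_p$ and $y_1<\dots<y_r$, and also into \emph{values}
$x'_1>\dots>x'_p$ and $y'_1>\dots>y'_r$, in such a way that
\[
x_i<y_j\iff j\ge L_i,\qquad\qquad x'_i<y'_j\iff j\le R_i .
\]
Then $x_1=x'_p=1$ and $y_r=y'_1=n$. Define
\begin{align*}
u(x_i)&=x'_i, & v(x_1)&=n, & v(x_i)&=x'_{i-1}\quad(i>1),\\
u(y_j)&=y'_j, & v(y_r)&=1, & v(y_j)&=y'_{j+1}\quad(j<r).
\end{align*}

We first compare the lengths. Both permutations decrease along the $x_i$ and along
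the $y_j$. The non-inversions of $u$ are the pairs $x_i<y_j$ with
$L_i\le j\le R_i$; a non-inversion $y_j<x_i$ would require $R_i<j<L_i$. The
non-inversions of $v$ are the pairs $x_i<y_j$ with $i>1$ and $L_i\le j<R_{i-1}$; a
non-inversion $y_j<x_i$ would require $R_{i-1}\le j<L_i$. Hence
\[
\ell(v)-\ell(u)=\sum_{i=1}^p(R_i-L_i+1)-\sum_{i=2}^p(R_{i-1}-L_i)=n-1 .
\]

Next we show that $u\le v$. Write $z[s,t]=|\{c\le s: z(c)>t\}|$. Then $z\le z'$ if
and only if $z[s,t]\le z'[s,t]$ for all $1\le s,t<n$ \cite[Thm.~2.1.5]{BB}. Fix $s$
and $t$. Let $i$ and $j$ count the $x$'s and the $y$'s that are at most $s$. Let $I$
and $J$ count the $x'$'s and the $y'$'s that exceed $t$. Thus $i\ge1$, $j<r$, $I<p$
and $J\ge1$, and
\[
u[s,t]=\min(i,I)+\min(j,J),\qquad v[s,t]=\min(i,I+1)+\min(j,J-1).
\]
Consequently
\begin{equation}\label{eq:diff}
v[s,t]-u[s,t]=\mathbf 1_{i>I}-\mathbf 1_{j\ge J}.
\end{equation}
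Suppose that $i\le I$ and $j\ge J$. From $y_j\le s<x_{i+1}$ we get $j<L_{i+1}$, and
from $y'_{J+1}\le t<x'_I$ we get $R_I\le J$. Then
$R_I\le J\le j<L_{i+1}\le R_i\le R_I$, which is absurd. So \eqref{eq:diff} is
nonnegative, and $u\le v$.

Finally we determine the atoms. As $u$ has no increasing subsequence of length
three, the permutations covering $u$ are all those obtained by exchanging the
entries of a non-inversion $(x_k,y_l)$. They correspond to the edges $a_kb_l$. The
exchange raises $u[s,t]$ by one if $x_k\le s<y_l$ and $x'_k\le t<y'_l$, and does not
change it otherwise. For such $s$ and $t$ we have $I<k\le i$ and $j<l\le J$, so
\eqref{eq:diff} equals $1$. Hence every cover of $u$ lies in $[u,v]$.

The atom belonging to $a_kb_l$ differs from $u$ by a positive multiple of
$\mathbf e_{x_k}-\mathbf e_{y_l}$. Since $\Gamma$ is connected, these vectors span
the hyperplane of coordinate sum zero. Thus $\dim Q_{u,v}=n-1=\ell(v)-\ell(u)$, and
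$[u,v]$ is the face lattice of the edge cone of $\Gamma$.
\end{proof}

For a word $\omega=\omega_1\cdots\omega_n$ in the letters $a$ and $b$, let
$\Gamma(\omega)$ be the graph whose vertices are the $n$ letters, with each $a$
joined to every later $b$. Put
\[
M_a=\begin{pmatrix}1&1\\0&1+q\end{pmatrix},\qquad
M_b=\begin{pmatrix}1&0\\q&1+q\end{pmatrix}.
\]

\begin{lemma}\label{lem:transfer}
$Z_{\Gamma(\omega)}$ is the $(1,1)$-entry of $M_{\omega_1}\cdots M_{\omega_n}$.
\end{lemma}

\begin{proof}
Call a nonempty set of letters a \emph{block} if its first letter is an $a$ and its
last letter is a $b$. A block induces a connected subgraph, and the vertex set of
each component of a tight set is a block. Let $U$ and $U'$ be two components of the
tight set of $\varphi$, and suppose that each begins before the other ends. Then
$\varphi(U)\le\varphi(U')\le\varphi(U)$. So the edge from the first letter of $U$ to
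the last letter of $U'$ is tight, and $U=U'$. The components therefore form a
sequence of blocks $U_1,\dots,U_c$, each lying entirely before the next. The tight
set consists of all edges inside these blocks.

Every such sequence occurs: let $\varphi=j$ on $U_j$, let $\varphi=0$ on the
remaining $a$'s, and let $\varphi=c+1$ on the remaining $b$'s.

Now read $\omega$ from left to right, in state $2$ when a block has been begun but
not finished and in state $1$ otherwise. Give weight $q$ to every letter of a block
except its first. In state $1$, any letter may be skipped, and an $a$ may begin a
block. In state $2$, any letter may be skipped or added to the unfinished block,
and a $b$ may finish it. These are the transitions recorded by $M_a$ and $M_b$.
\end{proof}

\section{Proof of Theorem \ref{thmC}}\label{sec:C}

The point is that a permutation of length close to $n^2/4$ can lie above a large
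part of $S_n$. For random permutations this phenomenon is studied in \cite{CM}; for
us a direct construction suffices.

Fix an integer $b\ge2$ and $\varepsilon>0$ with $\alpha(1/4+1/b)<1/4-2\varepsilon$.
Let $n=b^2N$, and cut $\{1,\dots,n\}$ into $b$ consecutive segments of size $bN$.
The \emph{table} $(t_{ij})$ of a permutation records how many positions in the
$i$-th segment have their values in the $j$-th. The permutations with a given table
form a double coset of the parabolic subgroup $(S_{bN})^b$, of size
$((bN)!)^{2b}/\prod t_{ij}!$. This size is largest when all $t_{ij}=N$, and there
are at most $(n+1)^{b^2}$ tables.

Let $z$ be a longest element of the double coset with all $t_{ij}=N$. Every simple
reflection of the parabolic subgroup is a left and a right descent of $z$. By the
lifting property \cite[Prop.~2.2.7]{BB}, $[e,z]$ contains the whole double coset.
Since $[e,z]$ has at most $n^2$ ranks,
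\begin{equation}\label{eq:max}
\max_if^z_i\ge\frac{n!}{n^2(n+1)^{b^2}} .
\end{equation}

Exactly $\binom b2^2N^2\le n^2/4$ inversions of $z$ have their two positions in
different segments and their two values in different segments. There are at most
$2b\binom{bN}2\le n^2/b$ other inversions. Hence $\ell(z)\le(1/4+1/b)n^2$, and for
large $N$ we get $\alpha\ell(z)\le n(n-1)/4-\varepsilon n^2$.

The length of a uniformly random element of $S_n$ is a sum of independent random
variables, uniform on $\{0,\dots,i\}$ for $0\le i<n$. Its mean is $n(n-1)/4$, and
$\sum_{i<n} i^2\le n^3/3$. Hoeffding's inequality \cite{Ho} therefore gives
\[
\sum_{i\le\alpha\ell(z)}f^z_i\le n!\,\exp(-6\varepsilon^2n).
\]
Comparison with \eqref{eq:max}, as $N\to\infty$, proves the theorem.\qed

\begin{corollary}\label{cor:pad}
For $0\le\alpha<\beta\le1$ there is an interval $[u,v]$ of positive length in a
symmetric group such that $\alpha<\mu(F_{u,v})/\deg F_{u,v}<\beta$. If
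$\alpha\ge1/2$, we may take $u=e$.
\end{corollary}

\begin{proof}
By Theorem~\ref{thmC}, the ratio $\gamma=\mu(F_z)/\ell(z)$ can be arbitrarily close
to $1$. The polynomials $F_z^{\,i}(1+q)^j$ belong to lower intervals of symmetric
groups, and their ratios are dense in $[1/2,\gamma]$. This settles the case
$\beta>1/2$. For $\beta\le1/2$, multiply by the longest permutation. This reverses
Bruhat order and replaces a ratio $\gamma$ by $1-\gamma$.
\end{proof}

\section{Proof of Theorem \ref{thmA}}\label{sec:A}

For $m\ge2$ we define a graph $G_m$ with vertex set $T=X\sqcup Y$ and edge set $E$.
In each cell of an $m\times m$ array place two vertices of $X$ and three vertices of
$Y$. Join the three $Y$-vertices of each cell to form a triangle. Join $x\in X$ to
$y\in Y$ whenever their cells lie in a common row or a common column. Then
\[
|T|=5m^2,\qquad |E|=3m^2+6m^2(2m-1)<12m^3 .
\]

\begin{lemma}\label{lem:indep}
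The graph $G_m$ has at most $(2+4^{2-m})\,4^{m^2}$ independent sets.
\end{lemma}

\begin{proof}
In each cell there are four independent subsets of $X$ and four of $Y$. So exactly
$4^{m^2}$ independent sets are contained in $X$, and equally many are contained in
$Y$.

Consider an independent set meeting both $X$ and $Y$, and suppose that its $X$-part
meets $r$ rows and $c$ columns. Its $Y$-part avoids these rows and columns, so
$1\le r,c\le m-1$. There are at most $4^m$ choices for the rows and columns. For
each of them there are at most $4^{rc+(m-r)(m-c)}$ choices for the set. The exponent
is affine in $r$ and in $c$, so it is largest at a corner of the square
$[1,m-1]^2$, where it is at most $m^2-2m+2$. Hence there are at most $4^{m^2-m+2}$
such sets.
\end{proof}

Let $k=\lceil4\log_2m\rceil$ and $C=E\times\{1,\dots,k\}$. Form a Coxeter graph on
$C\sqcup T$ by joining each element of $C$ to the two ends of its edge, with no
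other edges. We may give all edges the label $3$, or give all of them the label
$\infty$. Let $w_m=\pi_C\pi_T\pi_C$ and $F_m=F_{w_m}$.

For $O\subseteq T$, let $\nu(O)$ be the number of edges of $G_m$ with both ends in
$O$. Then $|N(T\setminus O)|=k(|E|-\nu(O))$, and Proposition~\ref{prop:ctc} gives
\begin{equation}\label{eq:Fm}
F_m(q)=\sum_{O\subseteq T}q^{5m^2-|O|}\,(1+q)^{2k|E|-k\nu(O)} .
\end{equation}

\begin{proposition}\label{prop:splitA}
The sequence $(F_m)$ is split.
\end{proposition}

\begin{proof}
Let $F'_m$ and $F''_m$ be the contributions to \eqref{eq:Fm} of the independent
sets contained in $X$ and in $Y$, respectively. Thus
\[
F'_m=q^{3m^2}(1+q)^{2k|E|+2m^2},\qquad
F''_m=q^{4m^2}(3+q)^{m^2}(1+q)^{2k|E|}.
\]
We find
\[
\mu(F'_m)=k|E|+4m^2,\qquad \Delta_m=m^2/4 .
\]
Both polynomials are products of linear factors, so their variances are at most
$\deg F_m=2k|E|+5m^2$. This is $O(m^3\log m)$, hence $o(\Delta_m^2)$, and condition
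(b) holds.

For (a), note that $F'_m(1)=F''_m(1)=4^{k|E|}4^{m^2}$, while $F_m(1)=4^{k|E|}\Sigma$
with $\Sigma=\sum_O2^{-k\nu(O)}$. Fix an edge $xy$ of $G_m$. On the sets $O$
containing both $x$ and $y$, the map $O\mapsto O\setminus\{x\}$ is injective and
lowers $\nu$ by at least one. These sets therefore contribute at most $2^{-k}\Sigma$
to $\Sigma$. Summing over all edges, we see that the sets which are not independent
contribute at most $|E|2^{-k}\Sigma<12\Sigma/m$. By Lemma~\ref{lem:indep},
$\Sigma\le3\cdot4^{m^2}$ for large $m$. So (a) holds with $\varepsilon=1/3$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmA}]
Use the label $3$. By Corollary~\ref{cor:pad} there is a permutation $z$ with
$\alpha<\mu(F_z)/\ell(z)<\beta$. By Proposition~\ref{prop:splitA} and
Corollary~\ref{cor:peaks}, some product $F_m^{h-1}F_z^N$ has the required peaks. It
is the rank generating function of a lower interval in a product of simply laced
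groups.

For the right-angled case use the label $\infty$, and apply Lemma~\ref{lem:peaks}
with $H_m=1$. Let $d=(h-1)\deg F_m$. Since $\mu(F'_m)=\frac12\deg F_m+\frac32m^2$,
we get
\[
i_s-\frac d2=\Bigl(\frac{3(h-1)}2+\frac{s-1}4+o(1)\Bigr)m^2 .
\]
For large $m$ this is positive, and it is $o(d)$. So the peaks lie in $(1/2,\beta)$.
\end{proof}

In particular, Lemma~\ref{lem:peaks} with $h=2$ and $H_m=1$ shows that $F_{w_m}$
itself is not unimodal for large $m$. Here the Coxeter graph is connected and $w_m$
involves every generator.

\section{Proof of Theorem \ref{thmB}}\label{sec:B}

Let $k$ and $m$ be positive integers, and put $n=2k+4m$. We shall later choose $m$
proportional to $k$. Let $X$ be the set of letters of the word $\xi=(ab)^k$, and let
$Y$ be the set of letters of the word $\eta=(aabb)^m$. Define a graph $\Gamma$ on
$X\sqcup Y$ by joining an $a$ to a $b$ if they belong to different words, or if they
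belong to the same word and the $a$ comes first.

List the $a$'s of $Y$ in reverse order, followed by the $a$'s of $X$ in their given
order. List the $b$'s of $X$ in their given order, followed by the $b$'s of $Y$ in
reverse order. Then $\Gamma$ has the form required in Proposition~\ref{prop:skew}.
Indeed, for the $a$'s of $Y$ we have $L=1$, while $R$ increases weakly and exceeds
$k$. For the $i$-th $a$ of $X$ we have $L=i\le k$ and $R=k+2m$. Therefore $Z_\Gamma$
is the rank generating function of an interval of length $n-1$ in $S_n$.

Adding to $\Gamma$ all missing $ab$-edges inside $Y$, or all those inside $X$, gives
the graphs
\[
\Gamma_X=\Gamma(a^{2m}\,\xi\,b^{2m}),\qquad \Gamma_Y=\Gamma(a^k\,\eta\,b^k),
\]
respectively. We write $Z_X$ and $Z_Y$ for their polynomials.

\begin{lemma}\label{lem:two}
There are polynomials $Z_X^*$ and $Z_Y^*$ with nonnegative coefficients such that
\begin{itemize}
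\item[\rm(i)] $Z^*_X\le Z_\Gamma$, $Z_X^*\le Z_X$ and $Z_X(1)-Z^*_X(1)\le2^n$, and
likewise for $Y$;
\item[\rm(ii)] $Z_\Gamma(1)\le Z^*_X(1)+Z^*_Y(1)+2^n$.
\end{itemize}
\end{lemma}

\begin{proof}
Given a function $\varphi$, let $a_X$ be its maximum on the $a$'s of $X$ and let
$b_X$ be its minimum on the $b$'s of $X$. Define $a_Y$ and $b_Y$ similarly. A
function with $a_Y<b_Y$ is monotone on $\Gamma$ if and only if it is monotone on
$\Gamma_X$, and it then has the same tight set in both graphs. Let $Z_X^*$ be the
sum of $q^{\rk\tau}$ over the tight sets of such functions. Define $Z^*_Y$ in the
same way, using the functions with $a_X<b_X$.

Call $\varphi$ \emph{flat} if there is a number $c$ such that $\varphi\le c$ on all
$a$'s and $\varphi\ge c$ on all $b$'s. The tight set of a flat function consists of
the edges inside $\varphi^{-1}(c)$. So in each of our graphs the flat functions have
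at most $2^n$ different tight sets.

Every monotone function on $\Gamma$, $\Gamma_X$ or $\Gamma_Y$ satisfies
$a_X\le b_Y$ and $a_Y\le b_X$. If $\varphi$ is monotone on $\Gamma_X$ and
$a_Y\ge b_Y$, then $a_Y=b_Y$, and $\varphi$ is flat with this value as $c$. This
proves (i) for $X$, and the argument for $Y$ is the same. If $\varphi$ is monotone
on $\Gamma$ with $a_X\ge b_X$ and $a_Y\ge b_Y$, then
\[
a_X\le b_Y\le a_Y\le b_X\le a_X ,
\]
and again $\varphi$ is flat. This proves (ii).
\end{proof}

It remains to estimate $Z_X$ and $Z_Y$. Put $s=1/(1+q)$. Induction on $d$ gives
\begin{equation}\label{eq:powers}
s^dM_a^d=\begin{pmatrix}s^d&(1-s^d)/q\\0&1\end{pmatrix},\qquad
s^dM_b^d=\begin{pmatrix}s^d&0\\1-s^d&1\end{pmatrix}.
\end{equation}
Let $N_d=s^{2d}M_a^dM_b^d$ for $d=1,2$. At $q=1$ this matrix has positive entries.
On a small closed complex disc about $q=1$ it therefore has a simple analytic
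eigenvalue $\lambda_d(q)$ of strictly largest modulus. Moreover,
$N_d^{\,p}/\lambda_d^{\,p}$ converges uniformly on the disc, as $p\to\infty$, to a
matrix whose entries at $q=1$ are positive.

The characteristic equations of $N_1$ and $N_2$ are
\[
\lambda^2-(1+s)\lambda+s^2=0,\qquad
\lambda^2-\bigl(1+(1+3q+q^2)s^3\bigr)\lambda+s^4=0 .
\]
Writing $\theta_d=\lambda_d'(1)/\lambda_d(1)$, we obtain from them
\begin{align*}
\lambda_1(1)&=\frac{3+\sqrt5}4=1.3090\ldots, &
\theta_1&=\frac1{\sqrt5}-\frac12=-0.0527\ldots,\\
\lambda_2(1)&=\frac{13+3\sqrt{17}}{16}=1.5855\ldots, &
\theta_2&=\frac7{2\sqrt{17}}-1=-0.1511\ldots .
\end{align*}
Let $\kappa=\log\lambda_1(1)/\log\lambda_2(1)$. Since $\lambda_1(1)^2>\lambda_2(1)$,
we have $\kappa>1/2$. From now on let $m=\lfloor\kappa k\rfloor$.

\begin{proposition}\label{prop:splitB}
With this choice of $m$, the sequence of polynomials $Z_\Gamma$, indexed by $k$, is
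split.
\end{proposition}

\begin{proof}
We may assume that $|s|<1$ on the disc. By \eqref{eq:powers}, as $p\to\infty$ the
first row of $s^pM_a^p$ tends uniformly to $(0,1/q)$, and the first column of
$s^pM_b^p$ tends uniformly to $(0,1)^{\mathsf T}$. Lemma~\ref{lem:transfer} now
shows that
\[
Z_X=(1+q)^n\lambda_1^k\,g_X,\qquad Z_Y=(1+q)^n\lambda_2^m\,g_Y,
\]
where $g_X$ and $g_Y$ are analytic and, as $k\to\infty$, converge uniformly on the
disc to functions that are positive at $q=1$. By Cauchy's estimates, the first two
derivatives of $\log g_X$ and $\log g_Y$ at $q=1$ stay bounded.

For any polynomial $Z$ we have $\mu(Z)=(\log Z)'(1)$ and
$\sigma^2(Z)=(\log Z)''(1)+(\log Z)'(1)$. Hence both variances are $O(k)$, and
\[
\mu(Z_X)-\mu(Z_Y)=(\theta_1-\kappa\theta_2)k+O(1),\qquad
\theta_1-\kappa\theta_2>\theta_1-\tfrac12\theta_2>0.02 .
\]
By the choice of $m$, both $Z_X(1)$ and $Z_Y(1)$ lie between two positive constant
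multiples of $2^n\lambda_1(1)^k$.

By Lemma~\ref{lem:two}(i), passing from $Z_X$ and $Z_Y$ to $Z^*_X$ and $Z^*_Y$
removes only a fraction $O(\lambda_1(1)^{-k})$ of the mass. As the degrees are
$O(k)$, the means and variances change by $o(1)$. So condition (b) holds for
$F'=Z^*_Y$ and $F''=Z^*_X$. Condition (a) follows from Lemma~\ref{lem:two}(ii).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmB}]
Let $H$ be the rank generating function of an interval given by
Corollary~\ref{cor:pad}. By Proposition~\ref{prop:splitB} and
Corollary~\ref{cor:peaks}, some product $Z_\Gamma^{h-1}H^N$ has the required peaks.
Each of its factors belongs to an interval in a symmetric group, and hence so does
the product.
\end{proof}

As in Section~\ref{sec:A}, the single polynomial $Z_\Gamma$ is already not unimodal
for large $k$. Thus unimodality fails even for intervals of length $n-1$ in $S_n$
that are face lattices of polytopes.

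The intervals of Theorem~\ref{thmB} are not lower intervals, and the Coxeter graphs
of Section~\ref{sec:A} are far from those of finite type. This leaves a question
that we have not been able to answer: is $f^w$ unimodal for every element $w$ of a
finite Weyl group?

\end{document}
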